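# Rényi entropies and their third-order phase transition from conformal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Ren calculated the Rényi entropies $S_n$ of a ball in a one-parameter family of solvable holographic models and found a third-order phase transition at $n=1$. We show that this transition requires neither solvability nor holography, and we calculate its strength. In gravity, we establish it in every dimension $d\ge3$ for arbitrary analytic potentials with the same scalar mass and a nonzero cubic coupling (a triple-trace coupling when $d=3$). In a general CFT with scalar operators $O$ of dimension $d-2$, we obtain $S''_{n=1}$ in closed form from $\langle TTT\rangle$, $\langle TTO\rangle$ and $\langle OOO\rangle$. The result supplies a term that is missing from the known stress-tensor formula. It reproduces the hairy black holes, the discrepancy of the free scalar in all dimensions, and the large-$N$ tricritical $O(N)$ model. It also determines the coupling dependence of $S''_{n=1}$ in $\mathcal N=4$ super-Yang-Mills theory. Finally, we find how the transition appears in the entanglement spectrum.

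## 1 Introduction

The entanglement between a region and its complement is encoded in the reduced density matrix $\rho$, whose moments define the Rényi entropies

$$S_n=\frac{1}{1-n}\ln \mathrm{Tr}\,\rho^n . \tag{1.1}$$

For a ball in the vacuum of a CFT, they are thermal quantities on hyperbolic space [1, 2]. Their derivatives at $n=1$ are then related to correlators of the stress tensor. The first derivative is fixed by $\langle TT\rangle$ [3], and a formula for the second derivative in terms of $\langle TTT\rangle$, which we call $S''_T$, was obtained in [4, 5]. This formula fails for the free scalar. The failure was traced to a term $\phi^2$ on the entangling surface and evaluated by free-field methods [4, 6].

In holographic theories, the Rényi entropies are non-analytic in $n$ when the dual hyperbolic black hole develops scalar hair. This was first studied numerically [7, 8]. Bai and Ren [9] obtained $S_n$ analytically from a one-parameter generalization [10] of the MTZ black hole [11], and found that $\partial_n^2S_n$ jumps at $n=1$. Supersymmetric Rényi entropies and a second family of exact solutions were studied in [12]. These analytic results rely on specially chosen potentials. In all of them, the scalar can be dual to an operator of dimension $d-2$.

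Such an operator is marginal on the entangling surface. Metlitski, Fuertes and Sachdev calculated the running of the corresponding coupling in the $O(N)$ model near four dimensions [13]. Recently, Yu interpreted hairy hyperbolic black holes as fixed points on the entangling surface, and related their onset at $n=1$ to marginality, in a probe model with a quartic potential in AdS$_5$ [14]. Several such fixed points have also been seen in lattice simulations [15]. To our knowledge, neither $S''_{n=1}$ nor its jump is known for a general CFT containing these operators.

In this paper, we calculate both. Let $O_a$ be the unit-normalized scalar primaries of dimension $d-2$, with OPE coefficients $C_{abc}$. Let $\ell_a$ be the coefficient of $\langle TTO_a\rangle$, normalized so that $\ell=1/\sqrt8$ for one free real scalar. We find

$$S''_{n=1}=S''_T+A_dV_\Sigma\,(2\,\ell\cdot v-v\cdot v),\qquad \ell_a-2v_a+C_{abc}v_bv_c=0, \tag{1.2}$$

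where the real roots $v$ label the fixed points, $V_\Sigma$ is the regulated volume of $\mathbb H^{d-1}$, and

$$A_d=\frac{2(d-2)}{3(d-1)^3}\,Q_d,\qquad Q_d=\frac{\Gamma(d/2)^3}{\pi^{d/2-1}\,\Gamma(d-1)} . \tag{1.3}$$

For a single operator with $C\neq0$ and $\ell C<1$, there are two roots, which exchange stability at $n=1$. The second derivative then jumps by

$$S''_{n\to1^+}-S''_{n\to1^-}=-4A_dV_\Sigma\,\frac{(1-\ell C)^{3/2}}{C^2}. \tag{1.4}$$

The transition of [9] is the case $\ell=0$, and the free scalar is the case $\ell C=1$.

In section 2, we derive the transition in classical gravity for a general potential. In section 3, we derive (1.2) and (1.4) by conformal perturbation theory, extend them to nearly marginal operators, and compare them with independent calculations. Section 4 treats the entanglement spectrum. Appendix A proves the existence of the hairy black holes, and appendix B collects the integrals that we use.

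### 1.1 Rényi entropies from hyperbolic space

We set the radius of the entangling sphere $\Sigma$ to one and write

$$p=d-2,\qquad \kappa=\frac{d-2}{d-1},\qquad \epsilon=n-1,\qquad \Omega_p=\frac{2\pi^{p/2}}{\Gamma(p/2)} .$$

Let $Z_n=e^{-I_n}$ be the partition function on $\mathbb H^{d-1}$ at temperature $T=T_0/n$, where $T_0=1/2\pi$. Then [1, 2]

$$S_n=\frac{I_n-nI_1}{n-1}=\frac{n}{(n-1)T_0}\int_{T_0/n}^{T_0}S_{\rm therm}(T)\,dT . \tag{1.5}$$

In dimensional regularization $V_\Sigma=\pi^{p/2}\Gamma(-p/2)$, and the pole at even $d$ represents the universal logarithm. Since this number can be negative, we always compare free energies per unit volume.

The stress-tensor formula is [4]

$$S''_T=\frac{4\pi^{d+1}V_\Sigma}{3d^3(d+2)\Gamma(d-1)}\Big[(4d^2-10d+8)\mathcal A-d\,\mathcal B-(10d-8)\,\mathcal C\Big], \tag{1.6}$$

where $\mathcal A,\mathcal B,\mathcal C$ are the coefficients of $\langle TTT\rangle$ [16].

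## 2 Holographic Rényi entropies for a general scalar potential

### 2.1 Neutral hyperbolic black holes with scalar hair in AdS$_{d+1}$

With unit AdS radius, the action is

$$\frac{1}{16\pi G}\int d^{d+1}x\sqrt{-g}\,\Big[R-\tfrac12(\partial\phi)^2-V(\phi)\Big],\qquad V=-d(d-1)-p\,\phi^2+\tfrac16V_3\phi^3+\cdots, \tag{2.1}$$

where $V$ is analytic at $\phi=0$ and the omitted terms are arbitrary. The dual operator has dimension $p$.

For $d\geq4$ we impose the sourceless condition $\phi=O(r^{-p})$. For $d=3$ we require $V_3=0$, since a cubic term would produce a logarithm that breaks conformal invariance. We then impose the triple-trace condition $\phi=\phi_a/r+\tau\phi_a^2/r^2+\cdots$ with arbitrary $\tau$. We define

$$g=\tau\quad(d=3),\qquad g=\frac{V_3}{4(d-3)}\quad(d\ge4), \tag{2.2}$$

and assume $g\neq0$.

Consider the metric

$$ds^2=-\sigma^2f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_{d-1}^2 \tag{2.3}$$

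with a horizon at $r_h$. We write $x=r/r_h$, $f=r_h^2\hat f(x)$ and $\eta=1-r_h^{-2}$. The equations of motion are

$$\sigma'=\frac{x\,\phi'^2}{2(d-1)}\,\sigma,\qquad \sigma(\infty)=1, \tag{2.4}$$

$$(x^p\sigma\hat f)'=-\sigma\Big[p(1-\eta)x^{p-1}+\frac{x^{p+1}V}{d-1}\Big],\qquad \hat f(1)=0, \tag{2.5}$$

$$(x^{p+1}\sigma\hat f\phi')'=\sigma x^{p+1}V'(\phi). \tag{2.6}$$

The solution with $\phi=0$ is the Schwarzschild-AdS (SAdS) black hole, $\hat f=x^2-1+\eta(1-x^{-p})$. At $\eta=0$ it has temperature $T_0$, and the linearized scalar equation has the regular solution $x^{-p}$. We therefore set

$$\phi=x^{-p}u(x),\qquad \phi_h=u(1),\qquad E=\sigma\hat f-(x^2-1).$$

Differentiating $x\sigma\hat f\phi'+p(x^2-1)\phi$, which vanishes at the horizon, turns (2.6) into the exact relation

$$x^{1-p}(x^2-1)u'+xE\phi'=\int_1^x J\,dx',\qquad J=x\big[\sigma V'(\phi)+2p\phi\big]-pE\phi' . \tag{2.7}$$

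The boundary condition says that the left-hand side tends to a value $b$ at infinity, where $b=-\tau u(\infty)^2$ for $d=3$ and $b=0$ for $d\ge4$. Thus

$$B\equiv\int_1^\infty J\,dx-b=0 . \tag{2.8}$$

In appendix A we show that the small solutions correspond one-to-one to the zeros of $B$, regarded as an analytic function of $(\phi_h,\eta)$ that vanishes at $\phi_h=0$. To leading order $u=\phi_h$, $\sigma=1$ and $E=\eta(1-x^{-p})$, so that

$$J=\tfrac12V_3\phi_h^2\,x^{1-2p}+p^2\eta\,\phi_h\,x^{-p-1}(1-x^{-p})+\cdots .$$

For every $d\ge3$, integration gives

$$B=\phi_h\Big[\frac p2\,\eta+g\,\phi_h+O(\eta^2+\phi_h^2)\Big]. \tag{2.9}$$

By the implicit function theorem, exactly two branches of solutions pass through $\eta=\phi_h=0$. One is the SAdS black hole. The other is a hairy black hole, analytic in $\eta$, with $\phi_h=-p\eta/2g+O(\eta^2)$.

### 2.2 Holographic Rényi entropies

The entropy is $S_{\rm therm}=S_1r_h^{d-1}$, where $S_1=V_\Sigma/4G$. Equation (2.4) gives $\sigma(1)=1-\kappa\phi_h^2/4+\cdots$. With (2.5), the temperature is

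$$\frac{T}{T_0}=-\frac{\sigma(1)}2\Big[\frac{p}{r_h}+\frac{r_hV(\phi_h)}{d-1}\Big]=\frac12\Big(d\,r_h-\frac p{r_h}\Big)+\frac\kappa4\,\phi_h^2+\cdots, \tag{2.10}$$

up to terms of third order. The first term on the right is the SAdS temperature.

Let $\vartheta=T/T_0-1$. At first order $\vartheta=(d-1)\eta/2$, so $\phi_h=-\kappa\vartheta/g$ on the hairy branch, and $dS_{\rm therm}/d\vartheta=S_1$ at $\vartheta=0$. At equal temperatures, the two entropies therefore differ by

$$S^{\rm hairy}_{\rm therm}-S^{\rm SAdS}_{\rm therm}=-\frac{\kappa^3}{4g^2}S_1\vartheta^2+O(\vartheta^3). \tag{2.11}$$

With our boundary conditions, the first law $dF=-S_{\rm therm}dT$ holds along each branch without a scalar-charge term (see [17] and appendix A of [9]). The two branches coincide at $T_0$, so

$$F^{\rm hairy}-F^{\rm SAdS}=\frac{\kappa^3}{12g^2}T_0S_1\vartheta^3+O(\vartheta^4). \tag{2.12}$$

As in [9], we select the branch with the lower free energy density. This is the SAdS black hole for $n<1$ and the hairy one for $n>1$. From (1.5), we conclude the following.

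- $S_n$ and $\partial_nS_n$ are continuous at $n=1$, and $S_n$ is a convergent power series in $n-1$ on either side.
- The transition is of third order for every potential (2.1) with $g\ne0$.
- Its strength does not depend on the quartic or higher terms of the potential:

$$S''_{n\to1^+}-S''_{n\to1^-}=-\frac{(d-2)^3}{6(d-1)^3}\,\frac{S_1}{g^2}. \tag{2.13}$$

We now compare with the models of [9]. Their potential is $V=W'^2-\frac{d}{2(d-1)}W^2$, with [12]

$$W=\sqrt2\,(d-1)\,\frac{a\,e^{\alpha\phi/2}+\alpha\,e^{-a\phi/2}}{a+\alpha},\qquad a=\frac{2\kappa}{\alpha}. \tag{2.14}$$

Expanding gives $V_3=p(d-3)(\alpha-a)$, and for $d=3$ their boundary condition has $\tau=(\alpha-a)/4$. Hence $g=p(\alpha-a)/4$ in all dimensions. Their Rényi entropies can be written as

$$S_n=\frac{nS_1}{n-1}\big(1-e^{\gamma\omega}\cosh\omega\big),\qquad \frac1n=\cosh\omega+\gamma\sinh\omega, \tag{2.15}$$

with $\gamma=d-1$ for the SAdS black hole and $\gamma=\gamma_\alpha\equiv(d-1)|\alpha-a|/(\alpha+a)$ for the hairy one. Expanding at $\omega=0$ gives

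$$S''_{n=1}=\Big(\frac43-\frac1{3\gamma^2}\Big)S_1 . \tag{2.16}$$

Since $\alpha a=2\kappa$, we have $\kappa^3/6g^2=\frac13\big[\gamma_\alpha^{-2}-(d-1)^{-2}\big]$. Thus (2.13) agrees with [9] for all $d$ and all $\alpha\neq a$.

## 3 Rényi entropies in general CFTs

We now drop the assumption of a gravity dual. Consider unit-normalized scalar primaries $O_a$ of dimensions $p+\delta_a$, where the $\delta_a\geq0$ are zero or small. We make two assumptions. First, these are the only nearly marginal operators on $\Sigma$ that are invariant under rotations along and around it. Second, the couplings of more relevant operators vanish, by symmetry or by tuning.

Near $n=1$, the twist operator is then a small deformation of the trivial defect,

$$Z_n(h)=Z_1\Big\langle\exp\Big(-\epsilon K-\frac{h_a}{\Omega_p}\int_\Sigma O_a\Big)\Big\rangle . \tag{3.1}$$

Here $K$ is the modular Hamiltonian built from the traceless stress tensor. We use conformal perturbation theory, counting $\epsilon$, $\delta_a$ and $h_a$ as quantities of first order.

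### 3.1 Beta functions on the entangling surface

We first calculate the dimensions of operators on $\Sigma$. Take $\Sigma$ to be planar, with polar coordinates $(r,\theta)$ around it, and use radial quantization about a point of $\Sigma$. In the state of a scalar primary of dimension $\Delta$, the stress tensor on $S^{d-1}$ is uniform and isotropic. The energy density is $\Delta/\Omega_d$, and the pressure is $\Delta/[(d-1)\Omega_d]$.

The operator $K$ equals $-2\pi\int r\,T_{\hat\theta\hat\theta}$, integrated over the half-space $\theta=0$. This half-space meets the unit sphere in a hemisphere of $S^p$, on which $\int r=\Omega_p/p$. Since $\Omega_d=2\pi\Omega_p/p$, the term $\epsilon K$ shifts the energy by $-\epsilon\Delta/(d-1)$, as is known from [18, 19]. The surface $\Sigma$ meets the unit sphere in $S^{p-1}$, whose area is $\Omega_p$. For any set of nearly degenerate scalar primaries, the matrix of dimensions at first order is therefore

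$$\hat\Delta_{ij}=\Big(1-\frac{\epsilon}{d-1}\Big)\Delta_i\,\delta_{ij}+C_{ija}h_a . \tag{3.2}$$

For the $O_a$ themselves, $\hat\Delta_{ab}-p\,\delta_{ab}=\partial\beta_a/\partial h_b$, where $\beta_a=\mu\,dh_a/d\mu$. This determines $\beta_a$ to second order, up to its value at $h=0$.

At $h=0$ there is no term linear in $\epsilon$, because $\langle TO_a\rangle=0$. There is a term $c_a\epsilon^2$, which arises when two insertions of $K$ fuse into $\int_\Sigma O_a$. Its coefficient is linear in $\langle TTO_a\rangle$. This correlator has a single parity-even structure [16], and any parity-odd structure drops out under a reflection along $\Sigma$. Hence $c_a/\ell_a$ depends only on $d$, and we can fix it in one theory.

We use a free real scalar, with $O\propto\phi^2$, $C_{OOO}=\sqrt8$ and $C_{\phi\phi O}=\sqrt2$. On the cone, the modes of $\phi$ give defect operators of dimensions $p/2+|k|/n$ with $k\in\mathbb Z$. The twist operator is conformal, and the $k=0$ dimension does not depend on $n$ (see also [20]). By (3.2), this requires $-\kappa\epsilon/2+\sqrt2\,h=0$, so the fixed point is at $h=\kappa\epsilon/\sqrt8$. The condition $\beta=0$ at this point gives $c=\kappa^2/(2\sqrt8)$, which is $\kappa^2\ell/2$.

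Therefore, in any CFT,

$$\beta_a=\tfrac12\ell_a\kappa^2\epsilon^2+(\delta_a-\kappa\epsilon)\,h_a+\tfrac12C_{abc}h_bh_c+\cdots \tag{3.3}$$

with no sum over $a$.

### 3.2 Free energy and Rényi entropies

The dependence of $I=-\ln Z_n$ on $h$ follows from a Ward identity. The argument adapts the one for line defects in [21]. Related perturbative formulas appear in [22, 23].

Let the couplings depend on the position $y\in\Sigma=S^p$. Let $\zeta$ be a conformal Killing vector of $S^p$ with $\nabla\cdot\zeta=p\chi$, where $\chi$ is an $l=1$ harmonic. This vector extends to an isometry of $\mathbb H^{d-1}$, so it is a symmetry for every $n$, broken only by the running of $h$. In dimensional regularization,

$$\int_\Sigma\big(\zeta\cdot\nabla h_b-\chi\beta_b\big)\frac{\delta I}{\delta h_b}=0 .$$

We differentiate with respect to $h_a(y)$ and then take $h$ constant:

$$\chi(y)\Big(p\,\delta_{ab}+\frac{\partial\beta_b}{\partial h_a}\Big)\frac{\delta I}{\delta h_b(y)}=-\beta_b\int_\Sigma d^py'\,\chi(y')\,\frac{\delta^2I}{\delta h_a(y)\,\delta h_b(y')} . \tag{3.4}$$

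At leading order we may drop $\partial\beta_b/\partial h_a$ and replace the second variation by $-\delta_{ab}\,\Omega_p^{-2}|y-y'|^{-2p}$. By (B.1), the integral of $\chi(y')|y-y'|^{-2p}$ is $p\,2^{-p}V_\Sigma\,\chi(y)$. Dividing by $p\chi$ and multiplying by the area $\Omega_{p+1}$ of $\Sigma$, we obtain

$$\frac{\partial I}{\partial h_a}=N_dV_\Sigma\,\beta_a,\qquad N_d=\frac{\Omega_{p+1}}{2^p\,\Omega_p^2}=\frac{\Gamma(p/2)^3}{4\pi^{p/2}\Gamma(p)}=\frac{3A_d}{\kappa^3}. \tag{3.5}$$

At $h=0$, the expansion of $I$ through third order consists of the cumulants of $K$. These are the quantities calculated in [3, 4, 5], and we denote their sum by $I_T$. Integrating (3.5) gives, through third order,

$$I=I_T+N_dV_\Sigma\Big[\tfrac12\kappa^2\epsilon^2\,\ell_ah_a+\tfrac12\sum_a(\delta_a-\kappa\epsilon)h_a^2+\tfrac16C_{abc}h_ah_bh_c\Big]. \tag{3.6}$$

The universal Rényi entropy is obtained by evaluating this at a zero of $\beta$.

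Suppose first that $\delta_a=0$. The fixed points with $h=O(\epsilon)$ are $h=\kappa\epsilon\,v$, where $v$ solves the quadratic equation in (1.2). Contracting that equation with $v$ gives $C_{abc}v_av_bv_c=2v\cdot v-\ell\cdot v$. Then (3.6) becomes

$$I=I_T+\tfrac12A_dV_\Sigma\,(2\,\ell\cdot v-v\cdot v)\,\epsilon^3 .$$

By (1.5), $S_1$ and $S'_{n=1}$ are unchanged, and $S''_{n=1}$ is given by (1.2). Completing the square also gives a bound that holds at each of these fixed points,

$$\frac{S''_{n=1}-S''_T}{V_\Sigma}\le A_d\;\ell\cdot\ell . \tag{3.7}$$

For a single operator with $C\ne0$, define $D=1-\ell C$. The roots are $v_\pm=(1\pm\sqrt D)/C$, with slopes $\beta'=\pm\kappa\epsilon\sqrt D$, and

$$S''_\pm=S''_T+\frac{A_dV_\Sigma}{C^2}\,\big(1\pm\sqrt D\big)^2\big(1\mp2\sqrt D\big). \tag{3.8}$$

There are three cases.

- $D>0$: The stable fixed point is $v_+$ for $n>1$ and $v_-$ for $n<1$. By (3.5), it is also the one with the lower free energy density, and it is reached whenever the microscopic coupling lies in its basin of attraction. The difference $S''_+-S''_-$ is the jump (1.4).
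- $D=0$: There is no jump, but $S''_{n=1}$ differs from $S''_T$ by $A_dV_\Sigma/C^2$.
- $D<0$: For small $n-1\neq0$, there is no real fixed point near the trivial defect.

Now take a single operator with $\delta>0$. Define $\mathsf b=\kappa\epsilon-\delta$ and $\mathsf R=(\mathsf b^2-\ell C\kappa^2\epsilon^2)^{1/2}$. The stable fixed point is $h=(\mathsf b+\mathsf R)/C$, and (3.6) gives

$$I=I_T+\frac{N_dV_\Sigma}{6C^2}\,(\mathsf b+\mathsf R)^2(\mathsf b-2\mathsf R). \tag{3.9}$$

For $\ell C<0$, the transition becomes a smooth crossover. For $\ell=0$, it remains of third order and moves to $n=1+\delta/\kappa$. For $\ell C>0$, the two fixed points annihilate at

$$n_c=1+\frac{\delta}{\kappa\,(1+\sqrt{\ell C})}. \tag{3.10}$$

### 3.3 Special cases

The only model-dependent input above was the dimension of the free field on the cone. The following comparisons are therefore tests of the result.

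**Einstein-scalar theory ($D=1$).** The action (2.1) has no vertex linear in $\phi$, so $\ell=0$. The OPE coefficient, calculated in appendix B.2, is

$$C^2=\frac{8G\,g^2\,\Gamma(p/2)^3}{\pi^{p/2}\,\Gamma(p)}=32\,G\,g^2N_d . \tag{3.11}$$

Then (1.4) equals $-\kappa^3V_\Sigma/24Gg^2$, which is exactly the gravitational result (2.13). The roots $v_-=0$ and $v_+=2/C$ are the SAdS and hairy black holes.

**Free scalar ($D=0$).** Our formula predicts $S''_{n=1}-S''_T=A_dV_\Sigma/8$, which saturates (3.7). In appendix B.3 we evaluate the two terms separately:

$$S''_{n=1}=\frac{4Q_dV_\Sigma}{3d(d+2)},\qquad S''_T=\frac{15d^3-48d^2+52d-16}{12d(d+2)(d-1)^3}\,Q_dV_\Sigma . \tag{3.12}$$

Their difference is $(d-2)Q_dV_\Sigma/[12(d-1)^3]$, in agreement with the prediction for every $d$. The ratio $S''_T/S''_{n=1}$ is $113/128$ for $d=3$ and $8/9$ for $d=4$.

**Tricritical $O(N)$ model (general $D$).** Take $d=3$ and $N\to\infty$, with interaction $g_6(\vec\phi^{\,2})^3/6N^2$ and $O\propto\vec\phi^{\,2}$. At leading order in $1/N$, the interaction leaves $\langle TTT\rangle$ and $\ell=\sqrt{N/8}$ unchanged. It adds one star diagram to $\langle OOO\rangle$ [24], and (B.2) gives $C=\sqrt{8/N}\,(1-g_6/64)$. Hence $D=g_6/64$. Using $A_3=\pi/96$, for $0<D\ne1$ we find from (3.8)

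$$S''_\pm=S''_T+\frac{\pi NV_\Sigma}{768}\Big[1-\frac{D}{(1\mp\sqrt D)^2}\Big]. \tag{3.13}$$

We can check this by solving the model on $S^1\times\mathbb H^2$. Let $\varrho=\langle\vec\phi^{\,2}\rangle/N$, and let the lowest mode of $\vec\phi$ have dimension $\frac12+\nu$. The gap equation is $\nu^2=g_6\varrho^2$. At first order,

$$\varrho=-\frac{\epsilon}{32}-\frac{\nu}{8}.$$

The first term is the free-field value [4]. The second comes from the zero Matsubara mode, whose coincident propagator is $-\psi(\frac12+\nu)/4\pi^2$ up to a constant. The two solutions have $\nu^2=D\epsilon^2/[16(1\mp\sqrt D)^2]$. Relative to the free theory, the free energy density per component is

$$\int_0^\nu\nu'\varrho(\nu')\,d\nu'-\tfrac12\nu^2\varrho+\tfrac16g_6\varrho^3=-\frac{\epsilon\,\nu^2}{192}.$$

Multiplying by $2\pi NV_\Sigma$ gives the change in $I$, and hence the second term in the bracket of (3.13). The first term is the free-scalar correction found above. This confirms the full dependence of (3.8) on $D$.

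**Wilson-Fisher fixed point.** In $d=4-\varepsilon$, the operator $\vec\phi^{\,2}$ has $\delta=(N+2)\varepsilon/(N+8)$ and $\ell C=1$ at leading order. In terms of $c=\pi(Ch-\kappa\epsilon)$, equation (3.3) becomes

$$\beta_c=\frac{2\pi}3\,\delta\,\epsilon+\delta\,c+\frac{c^2}{2\pi}.$$

This is the beta function calculated diagrammatically in [13], expanded at $n=1$. Equation (3.10) gives their critical index, $n_c=1+3\delta/4$.

**$\mathcal N=4$ super-Yang-Mills theory.** At nonzero coupling, we take the $\mathbf{20'}$ to be the only scalars of dimension two. They are labelled by traceless symmetric $6\times6$ matrices $M$, with norm $\mathrm{tr}M^2$. The R-symmetry gives $\ell=0$. The three-point functions of the stress-tensor multiplet do not depend on the coupling [25]. For a gauge group of dimension $n_G$, we therefore have

$$C_{abc}M_aM_bM_c=\sqrt{8/n_G}\;\mathrm{tr}M^3,\qquad S_1=\frac{n_GV_\Sigma}{2\pi},\qquad S''_T=\frac{35}{27}S_1 .$$

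The fixed-point equation is $2M=\sqrt{8/n_G}\,\big(M^2-\frac16\mathrm{tr}M^2\big)$. A nonzero solution has two eigenvalues, with multiplicities $k$ and $6-k$, whose sum is $\sqrt{n_G/2}$. Tracelessness excludes $k=3$ and gives $\mathrm{tr}M^2=3n_Gk(6-k)/[4(3-k)^2]$.

Up to R-symmetry, there are thus exactly three fixed points with $h=O(\epsilon)$. With $A_4=2/81\pi$, they have

$$\frac{S''_{n=1}}{S_1}=\frac43-\frac{1}{3(3-k)^2}=\frac{35}{27},\ \ \frac54,\ \ 1\qquad(k=0,1,2). \tag{3.14}$$

They preserve $SO(6)$, $SO(5)$ and $SO(2)\times SO(4)$, respectively. These values hold at finite rank and at any nonzero coupling.

At large rank and strong coupling, all three fixed points extend to finite $n-1$. The relevant sector of gauged supergravity is [26]

$$\mathcal L=R-\tfrac14\sum_i(\partial\ln X_i)^2+\tfrac12\Big(\sum_iX_i\Big)^2-\sum_iX_i^2,\qquad \prod_{i=1}^6X_i=1 .$$

For $k=1,2$, set $k$ of the $X_i$ equal to $e^{\alpha\phi/2}$ and the rest to $e^{-a\phi/2}$, with $\alpha^2=4(6-k)/3k$. This gives the model (2.14) with $\gamma_\alpha=3-k$, so (2.16) confirms (3.14). The $SO(5)$ branch, with $\alpha^2=20/3$, is not among the supergravity cases listed in [9, 12].

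At small 't Hooft coupling $\lambda_{\rm tH}$, the Konishi operator is nearly marginal, with $\delta=3\lambda_{\rm tH}/4\pi^2$ and $\ell C=1$ at leading order. The $SO(6)$-invariant fixed point then obeys (3.9) with $\mathsf R^2=\delta(\delta-2\kappa\epsilon)$.

- For $|\epsilon|\ll\delta$, the correction to $I_T$ is of order $\epsilon^4/\delta$, and $S''_{n=1}=\frac{35}{27}S_1$.
- For $-\epsilon\gg\delta$, the correction tends to $N_dV_\Sigma\kappa^3\epsilon^3/6C^2$, with $C^2=4/3n_G$. This gives the free value $\frac43S_1$.
- The fixed point disappears at $n_c=1+9\lambda_{\rm tH}/16\pi^2$.

The coupling dependence noticed in [4] is thus a discontinuity at zero coupling, and (3.9) describes the crossover between the two values.

## 4 Entanglement spectrum

The spectrum was calculated in [9] without the phase transition, and the effect of the transition was left as an open question. As in [9], we regard $V_\Sigma$ in this section as a positive number, and we take it to be large.

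Let $\mathcal N(t)$ count the eigenvalues of $\rho$ with $-\ln\lambda\le t$, and let $\mathcal G(n)=(n-1)S_n$. Suppose that $\mathcal G/V_\Sigma$ tends to a differentiable, strictly concave function on an open interval of $n>0$, and use this limit for $\mathcal G$. Then

$$\ln\mathcal N(t)=n\,t-\mathcal G(n)+o(V_\Sigma),\qquad t=\mathcal G'(n). \tag{4.1}$$

This is the standard Gärtner-Ellis argument [27]. The upper bound follows from $\mathcal N(t)e^{-nt}\le\mathrm{Tr}\rho^n$. For the lower bound, give each eigenvalue the probability $\lambda^n/\mathrm{Tr}\rho^n$. For any $\xi>0$, Markov's inequality applied to small powers of $\lambda$ shows that $|\ln\lambda+t|\le\xi V_\Sigma$ with probability tending to one. Hence

$$\mathcal N(t+\xi V_\Sigma)\ge\tfrac12\,e^{n(t-\xi V_\Sigma)}\,\mathrm{Tr}\rho^n .$$

Taking $\xi\to0$ and using the continuity of $\mathcal G'$ gives (4.1).

No analyticity in $n$ is needed, so (4.1) applies across the third-order transition. With $C_E=-2S'_{n=1}$, expanding about $n=1$ gives

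$$\ln\mathcal N(t)=t-\frac{(t-S_1)^2}{2C_E}+\frac{S''_\pm\,(t-S_1)^3}{2C_E^3}+\cdots, \tag{4.2}$$

where $S''_+$ applies for $t<S_1$ and $S''_-$ for $t>S_1$. The transition is therefore located at the eigenvalue $\lambda=e^{-S_1}$. At that point, the third derivative of $\ln\mathcal N$ jumps by an amount fixed by (1.4).

For the models of [9], we can go beyond this expansion. Inserting (2.15) into (4.1) gives $\ln\mathcal N=S_1e^{\gamma\omega}$ and $t=S_1(1+\gamma e^{\gamma\omega}\sinh\omega)$. Eliminating $\omega$, we obtain

$$t=S_1+\gamma\,\ln\mathcal N\;\sinh\!\Big(\frac1\gamma\ln\frac{\ln\mathcal N}{S_1}\Big),\qquad \gamma=\begin{cases}d-1,& t>S_1,\\ \gamma_\alpha,& t<S_1.\end{cases} \tag{4.3}$$

For $\gamma_\alpha\ge1$, this is the leading-order spectrum for all $n>0$, including the phase transition.

For $0<\gamma_\alpha<1$, equation (4.3) applies only for $n<n_{\rm m}=(1-\gamma_\alpha^2)^{-1/2}$, where the hairy branch ends. It cannot be continued through the zeroth-order transition proposed in [9]. The reason is that $\mathcal G$ is concave for every density matrix, so a finite limit of $\mathcal G/V_\Sigma$ is continuous in $n$. This argument does not forbid a jump in a subleading universal term, such as those in [13, 14].

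## 5 Summary and discussion

We have calculated the Rényi entropies of a ball near $n=1$ in theories with scalar operators of dimension equal or close to $d-2$. Our conclusions are the following.

- The third-order transition of [9] occurs for every potential (2.1) with $g\ne0$, and its strength is (2.13).
- In a general CFT, $S''_{n=1}$ is given by (1.2). For one operator, the sign of $1-\ell C$ decides whether the transition occurs. The hairy black holes and the discrepancy of the free scalar are two cases of this formula.
- In $\mathcal N=4$ super-Yang-Mills theory, there are three fixed points with $h=O(n-1)$. Their values of $S''_{n=1}$ are independent of the coupling as long as it is nonzero.
- The transition appears in the entanglement spectrum at $\lambda=e^{-S_1}$.

The gravitational result concerns the solutions near the massless black hole. The field-theory result is derived in conformal perturbation theory, under the assumptions stated in section 3. We have not obtained closed forms at finite $n-1$ beyond the solvable potentials.

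Three questions remain open. (i) In the tricritical model, $\ell C\le1$ is equivalent to a non-negative sextic potential. It would be interesting to know whether this inequality follows from stability in general. (ii) The endpoint of the flow for $n>n_c$ lies outside perturbation theory. (iii) The derivative $S'''_{n=1}$ and the degenerate case $g=0$ require four-point data.

## A Existence of the hairy black holes

We use a Lyapunov-Schmidt reduction. Let $X$ be the Banach space of functions $u\in C^1[1,\infty)$ with finite norm

$$\|u\|=|u(1)|+\sup_x x^2|u'(x)| .$$

For $\phi=x^{-p}u$, both $x^p|\phi|$ and $x^{p+1}|\phi'|$ are bounded by a constant times $\|u\|$.

Given small $(u,\eta)$, equations (2.4) and (2.5) determine $\sigma$ and $E$ by integration. They give

$$\sigma=1+O(\|u\|^2x^{-2p}),\qquad (x^pE)'=p\,\eta\,x^{p-1}+O(\|u\|^2x^{1-p}),\qquad E(1)=0 .$$

Since $1-p\le p-1$, it follows that

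$$E=(1-x^{-p})\big[\eta+O(\|u\|^2)\big], \tag{A.1}$$

where the bracket is continuous and the estimate is uniform in $x$. In particular, $\hat f>0$ for $x>1$.

The first term of $J$ is $O(\|u\|^2x^{1-2p})$ for $p\ge2$. For $p=1$ it is $O(\|u\|^3x^{-2})$, because $V_3=0$. Hence, in all cases,

$$|J|\le {\rm const}\cdot\|u\|\,(\|u\|+|\eta|)\,x^{-p-1}, \tag{A.2}$$

and the functional $B$ in (2.8) is well defined.

Now consider the modified equation

$$u'=\frac{x^{p-1}}{x^2-1}\Big[-xE\phi'+\int_1^xJ\,dx'-(1-x^{-p})B\Big],\qquad u(1)=\phi_h . \tag{A.3}$$

By (A.1), the bracket divided by $x-1$ is continuous at the horizon. By (A.2), the bracket equals $b+O(x^{-p})$ at infinity. Since $b=0$ for $p\ge2$, the right-hand side of (A.3) is continuous and $O(x^{-2})$ for every $p$.

Equation (A.3) therefore has the form $u=\phi_h+\mathcal K(u,\eta)$, where $\mathcal K$ takes values in $X$ and

$$\|\mathcal K\|\le{\rm const}\cdot\|u\|(\|u\|+|\eta|).$$

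The map $\mathcal K$ is analytic, since it is composed of bounded linear operators, products, and the convergent series for $V$ and the exponential. By the analytic implicit function theorem, there is a unique small solution $u(\phi_h,\eta)$. It is analytic in both parameters and satisfies

$$u(0,\eta)=0,\qquad \|u-\phi_h\|=O\big(|\phi_h|(|\phi_h|+|\eta|)\big). \tag{A.4}$$

If $B=0$, then (A.3) is the field equation (2.7), and the boundary condition holds. Conversely, every small solution in $X$ of the field equations and the boundary condition has $B=0$ and solves (A.3). Finally, (A.4) shows that $B(\phi_h,\eta)$ is divisible by $\phi_h$, and that its quadratic part is obtained by setting $u=\phi_h$. This proves (2.9).

## B Mathematical notes

### B.1 Two conformal integrals

For a harmonic $Y_l$ on the unit sphere $S^p$, analytic continuation gives [28]

$$\int d^py'\,\frac{Y_l(y')}{|y-y'|^{2\Delta}}=\pi^{p/2}\,2^{p-2\Delta}\,\frac{\Gamma(p/2-\Delta)\,\Gamma(l+\Delta)}{\Gamma(\Delta)\,\Gamma(l+p-\Delta)}\,Y_l(y). \tag{B.1}$$

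For $\Delta=p$ and $l=1$, the coefficient is $p\,2^{-p}V_\Sigma$. The star-triangle relation in three dimensions is

$$\int\frac{d^3x}{|x-x_1|^2|x-x_2|^2|x-x_3|^2}=\frac{\pi^3}{|x_{12}||x_{23}||x_{13}|}. \tag{B.2}$$

### B.2 The holographic OPE coefficient

In the theory (2.1), the coefficient $\phi_a$ of $r^{-p}$ has the two-point function $\mathsf n/|x|^{2p}$, where

$$\mathsf n=16\pi G\,\frac{\Gamma(p)}{2\pi^{d/2}\Gamma(p/2)} .$$

For $d\ge4$, the contact Witten diagram [29] gives

$$C=-\frac{V_3\,\mathsf n^{3/2}}{16\pi G}\cdot\frac{\pi^{d/2}}2\,\frac{\Gamma(p-1)\,\Gamma(p/2)^3}{\Gamma(p)^3}.$$

Squaring and using $V_3=4(p-1)g$ gives (3.11).

For $d=3$, the boundary condition corresponds to the deformation $\tau\int\phi_a^3/48\pi G$, and $\mathsf n=8G/\pi$. Equation (B.2) then gives $C^2=8\pi G\tau^2$, which is again (3.11).

### B.3 The free scalar

The density of modes on $\mathbb H^{d-1}$ is

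$$\mu(\nu)=\frac{\Gamma(d/2)}{\pi^{d/2}\Gamma(d-1)}\,\frac{|\Gamma(p/2+i\nu)|^2}{|\Gamma(i\nu)|^2}.$$

Up to a constant, $\partial_nI_n=2\pi V_\Sigma\int_0^\infty d\nu\,\mu\,\nu/(e^{2\pi n\nu}-1)$. Since $S''_{n=1}=\frac13\partial_n^3I_n|_{n=1}$, we obtain

$$S''_{n=1}=\frac{2\pi^3V_\Sigma}{3}\int_0^\infty d\nu\,\mu\,\frac{\nu^3\cosh\pi\nu}{\sinh^3\pi\nu}=\frac{V_\Sigma\,\Gamma(d/2)}{6\pi^{d/2}\Gamma(d-1)}\int_0^\infty d\nu\,\bigg|\frac{\Gamma(p/2+i\nu)\,\Gamma(1+i\nu)^3}{\Gamma(2i\nu)}\bigg|^2 .$$

The last integral is Wilson's integral [30] with parameters $(p/2,1,1,1)$, and it equals $2\pi\,\Gamma(d/2)^3/\Gamma(d/2+2)$. This gives the first formula in (3.12).

The second formula follows from (1.6) and the free-field values [16]

$$(\mathcal A,\mathcal B,\mathcal C)=\frac{d^2}{(d-1)^3\,\Omega_d^3}\Big(d,\ -d(d-2),\ -\tfrac14(d-2)^2\Big).$$
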